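# The root conjecture of Geiß, Leclerc and Schröer in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß, Leclerc and Schröer conjectured that the rank vectors of the indecomposable τ-locally free modules over their algebras $H(C,D,\Omega)$ are the positive roots of the Kac–Moody algebra $\mathfrak g(C)$. We decide this conjecture for every triple $(C,D,\Omega)$. Every positive root is such a rank vector, in every type and characteristic. The converse holds exactly in Dynkin type, in rank two, for path algebras, and for $C_l^{(1)}$ and $G_2^{(1)}$ with minimal symmetrizer. We also prove that every rigid $H(C,D,\Omega)$-module is locally free, which answers a question of the same authors.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $C=(c_{ij})$ be a connected symmetrizable generalized Cartan matrix of size $n$, with symmetrizer $D=\operatorname{diag}(c_1,\dots,c_n)$, and let $\Omega$ be an acyclic orientation of its diagram. Consider the quiver with a loop $\varepsilon_i$ at each vertex and $\gcd(|c_{ij}|,|c_{ji}|)$ arrows for each oriented edge $i\to j$. The algebra $H=H(C,D,\Omega)$ of [GLS1] is its path algebra modulo

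$$\varepsilon_i^{c_i}=0,\qquad \varepsilon_j^{c_j/g}\,a=a\,\varepsilon_i^{c_i/g}\quad\big(a\colon i\to j,\ g=\gcd(c_i,c_j)\big).\tag{1}$$

Modules are finitely generated. A module $M$ is *locally free* if each $e_iM$ is free over $k[\varepsilon_i]/(\varepsilon_i^{c_i})$. The ranks of these free modules form its *rank vector*. An indecomposable $M$ is *τ-locally free* if all its Auslander–Reiten translates $\tau^mM$, $m\in\mathbb Z$, are locally free.

Let $\Theta(H)$ be the set of rank vectors of τ-locally free modules, and let $\Delta^+$ be the set of positive roots of $\mathfrak g(C)$. The following was proposed as the symmetrizable version of Kac's theorem.

**Conjecture** [GLS2, Conjecture 5.3]. $\Theta(H)=\Delta^+$.

### Previous results

- The conjecture holds for $D=\mathrm{Id}$ (Kac [K1]), in Dynkin type [GLS1], and in type $\widetilde C_l$ with minimal symmetrizer (Huang–Lin–Su [HLS]).
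- Lin and Su [LS] proved $\Delta^+\subseteq\Theta(H)$ in affine type. They found non-roots in $\Theta(H)$ in types $\widetilde B_l$, $\widetilde{CD}_l$, $\widetilde F_{41}$ and $\widetilde G_{21}$.
- Dong, Lin, Lu and Ruan [DLLR] computed $\Theta(H)$ for the representation-tame algebras of affine type.
- Fei's proof of the convolution conjecture [F1] implies that, over $\mathbb C$, every positive root is the rank vector of an indecomposable locally free module. This does not control the translates of that module.

### New results

**Theorem A.** *For every $(C,D,\Omega)$ and every $k$, each positive root is the rank vector of an indecomposable τ-locally free module.*

Call an indecomposable module *regular* if it is neither preprojective nor preinjective.

**Theorem B.** *The following are equivalent.*

1. *$\Theta(H)=\Delta^+$.*
2. *Every indecomposable regular rigid $H$-module has endomorphism ring $k$.*
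3. *One of the following holds:*
   - *(a) $C$ is of Dynkin type;*
   - *(b) $n=2$;*
   - *(c) $D=\mathrm{Id}$;*
   - *(d) $C$ is of type $\widetilde C_l=C_l^{(1)}$ and $D=\operatorname{diag}(2,1,\dots,1,2)$;*
   - *(e) $C$ is of type $\widetilde G_{22}=G_2^{(1)}$ and $D=\operatorname{diag}(3,3,1)$.*

In particular, the conjecture fails in every indefinite type with $n\ge3$ unless $H$ is a path algebra. It holds for the algebras in (e), although they are representation-wild [DLLR]. When the conjecture fails, we do not list all the non-roots in $\Theta(H)$. In characteristic zero, Corollary 4.5 gives a corrected form of the conjecture that holds in every type.

Geiß, Leclerc and Schröer also asked whether every rigid $H$-module is locally free [GLS4, after Corollary 6.3]. Demonet proved this for τ-rigid modules [GLS4, Lemma 6.2]. Pfeifer proved it for pairwise coprime $c_i$ in characteristic zero (see [HP, §1]). Heng and Pfeifer [HP] proved it when all $c_i\in\{1,d\}$ and $k$ contains a primitive $d$-th root of unity.

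**Theorem C.** *Every rigid $H$-module is locally free. Hence every indecomposable rigid module is τ-locally free.*

### Method

Following [GLS4], we view $H$ as the reduction of an order in a hereditary algebra $A$. We show that every indecomposable $A$-module has a lattice whose reduction is indecomposable and τ-locally free. The lattice is found in two steps, modelled on Langton's semistable reduction [La] and on Ribet's lemma [Ri]. The non-roots in Theorem B come from a variant of Ringel's universal extensions [R2]. Theorem C uses Buchweitz's Herbrand difference [Bu], in the spirit of Dao's work on hypersurfaces [Da].

We use standard Auslander–Reiten theory and the theory of hereditary algebras [ARS, DR, HR].

## 2. Preliminaries

### 2.1. Locally free modules

For any $H$-module put $\operatorname{rk}M=(\dim e_iM/c_i)_i\in\mathbb Q^n$. Let $\alpha_1,\dots,\alpha_n$ be the standard basis, and define

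$$\langle x,y\rangle=\sum_ic_ix_iy_i+\sum_{i\to j\text{ in }\Omega}c_ic_{ij}x_iy_j,\qquad q(x)=\langle x,x\rangle,\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle.$$

The Coxeter transformation $\Phi$ is defined by $\langle x,y\rangle=-\langle y,\Phi x\rangle$. A real root $x$ gives the reflection $s_x(y)=y-\frac{(x,y)}{q(x)}x$ in the Weyl group $W$. Real roots are indivisible, and twice a real root is not a root [K2, Chapter 5].

Let $E_i$ be the locally free module of rank $\alpha_i$. It has $c_i$ composition factors, all equal to the simple module $S_i$. We write $(-)^*$ for the vector space dual. An $H$-module is *exceptional* if it is indecomposable, rigid and locally free. We use the following facts.

**(H1)** [GLS1] A module is locally free if and only if it has projective dimension at most $1$, if and only if it has injective dimension at most $1$. For locally free $M$,
$$\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}^1(M,N)=\langle\operatorname{rk}M,\operatorname{rk}N\rangle.$$
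This is stated there for locally free $N$. It extends to all $N$, because both sides are additive in $N$ and $[E_i]=c_i[S_i]$.

**(H2)** [GLS1, §11], [GLS3, §5] Exceptional modules are τ-locally free. If $M$ is τ-locally free and $\tau^mM\neq0$, then $\operatorname{rk}\tau^mM=\Phi^m\operatorname{rk}M$. The indecomposable preprojective and preinjective modules are exceptional. Their rank vectors are the dimension vectors of the corresponding modules over a hereditary algebra with Euler form $\langle-,-\rangle$.

**(H3)** [GLS2, §3] The locally free modules of a given rank form an irreducible variety, in which a rigid module has a dense orbit.

For locally free $M$ and arbitrary $N$, the Auslander–Reiten formulas read

$$\operatorname{Ext}^1(M,N)\cong\operatorname{Hom}(N,\tau M)^*,\qquad \operatorname{Ext}^1(N,M)\cong\operatorname{Hom}(\tau^{-1}M,N)^*.\tag{2}$$

A module $N$ has injective dimension at most $1$ if and only if $\operatorname{Hom}(\tau^{-1}N,H)=0$. So for indecomposable $M$,

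$$\operatorname{Hom}(M,H)=0\iff \tau M\text{ is nonzero and locally free}.\tag{3}$$

### 2.2. The regular category

Suppose that $C$ is not Dynkin. Put $T_m=\tau^{-m}H$ and

$$\mathcal T=\{M:\operatorname{Hom}(M,T_m)=0\ \ \forall m\ge0\},\qquad \mathcal F=\{M:\operatorname{Hom}(\tau^mH^*,M)=0\ \ \forall m\ge0\}.$$

Let $\mathcal R$ be the category of locally free modules in $\mathcal T\cap\mathcal F$. It is closed under extensions and direct summands.

**Lemma 2.1.**

1. *The regular τ-locally free modules are the indecomposables in $\mathcal R$. All preinjective modules lie in $\mathcal T$.*
2. *Each $T_m$ is a tilting module. For each $r$ there is an $m$ such that every module of rank $r$ generated by $T_m$ lies in $\mathcal T$.*

*Proof.* By (2), $\operatorname{Hom}(\tau^{-1}N,M)\cong\operatorname{Hom}(N,\tau M)$ for locally free $M$ and $N$. Suppose $M$ is indecomposable and $M,\tau M,\dots,\tau^mM$ are nonzero and locally free. Iterating gives
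$$\operatorname{Hom}(M,T_m)\cong\operatorname{Hom}(\tau^mM,H).$$
By (3) and induction, an indecomposable locally free $M$ lies in $\mathcal T$ if and only if all $\tau^mM$ with $m\ge0$ are nonzero and locally free. This and its dual prove part 1.

The same isomorphism gives $\operatorname{Hom}(T_l,T_m)=0$ for $l>m$. So $T_m$ is rigid by (2), and is therefore tilting. For $m\geq1$, the class of modules generated by $T_m$ is
$$\operatorname{Fac}T_m=\{M:\operatorname{Ext}^1(T_m,M)=0\}=\{M:\operatorname{Hom}(M,T_{m-1})=0\}.$$
These classes decrease with $m$, and their intersection is $\mathcal T$.

A module $M$ lies in $\operatorname{Fac}T_m$ if and only if $\langle\operatorname{rk}T_m,\operatorname{rk}M'\rangle\ge0$ for every quotient $M'$ of $M$. Necessity is clear. If $M\notin\operatorname{Fac}T_m$, then its torsion-free quotient $M'$ has $\operatorname{Hom}(T_m,M')=0$ and $\operatorname{Ext}^1(T_m,M')\ne0$, which proves sufficiency.

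Membership therefore depends only on the set of rank vectors of quotients of $M$. For fixed $r$ there are finitely many such sets. Hence the decreasing chain stabilizes on modules of rank $r$. ∎

### 2.3. Orders

Let $\mathcal O$ be a complete discrete valuation ring with uniformizer $t$, residue field $k$ and fraction field $K$. Define an $\mathcal O$-algebra $\Lambda$ by the quiver and relations of $H$, with $\varepsilon_i^{c_i}=0$ replaced by $\varepsilon_i^{c_i}=te_i$. Then $\Lambda/t\Lambda=H$. Put $A=K\otimes_{\mathcal O}\Lambda$. For $\mathcal O=k[[t]]$ this is the construction of [GLS4, §4]. We also need mixed characteristic, so we recall why its basic properties hold.

The rings $\mathcal O_i=\mathcal O[\varepsilon_i]/(\varepsilon_i^{c_i}-t)$ are discrete valuation rings. The algebra $\Lambda$ is the tensor algebra over $\Lambda_0=\prod_i\mathcal O_i$ of
$$\Lambda_1=\bigoplus_{a\colon i\to j}\mathcal O_j\otimes_{\mathcal O[u]/(u^g-t)}\mathcal O_i,\qquad g=\gcd(c_i,c_j).$$
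This bimodule is projective on both sides. Hence $\Lambda$ is free of finite rank over $\mathcal O$. The algebra $A$ is the tensor algebra of a $K$-species, so it is hereditary, and its Euler form is $\langle-,-\rangle$.

A *lattice* is a $\Lambda$-module $L$ that is free over $\mathcal O$. We write $\overline L=L/tL$, and we call $L$ a lattice *in* $KL=K\otimes L$. A lattice is projective over $\Lambda_0$. So $\overline L$ is locally free, and $\operatorname{rk}\overline L=\underline{\dim}\,KL$.

Every locally free $H$-module lifts to a lattice: lift its vertex modules, and then lift the structure map $\Lambda_1\otimes_{\Lambda_0}L\to L$, whose source is projective. A lattice $L$ has the projective resolution
$$0\to\Lambda\otimes_{\Lambda_0}\Lambda_1\otimes_{\Lambda_0}L\to\Lambda\otimes_{\Lambda_0}L\to L\to0.$$
Consequently, for lattices $L$ and $L'$,

$$\operatorname{Ext}^1_H(\overline L,\overline{L'})\cong k\otimes_{\mathcal O}\operatorname{Ext}^1_\Lambda(L,L'),\qquad \operatorname{Ext}^1_A(KL,KL')\cong K\otimes_{\mathcal O}\operatorname{Ext}^1_\Lambda(L,L').\tag{4}$$

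By Nakayama's lemma, if $\overline L$ is rigid then so are $L$ and $KL$. Recall also that a rigid $A$-module is determined by its dimension vector.

## 3. Proof of Theorem C

Take $\mathcal O=k[[t]]$, and let $M$ be an $H$-module. Choose an exact sequence $0\to L\to P\to M\to0$ of $\Lambda$-modules with $P$ projective. Then $L$ is a lattice. Since $tM=0$, the snake lemma for multiplication by $t$ gives an exact sequence

$$0\to M\to\overline L\to M'\to0,\qquad M'=\ker(\overline P\to M).\tag{5}$$

The $H$-module $\overline P$ is projective, and $\overline L$ has projective dimension at most $1$. So (5) gives maps
$$\operatorname{Ext}^m_H(M,N)\to\operatorname{Ext}^{m+1}_H(M',N)\cong\operatorname{Ext}^{m+2}_H(M,N),$$
natural in $N$. They are surjective for $m=1$ and bijective for $m\ge2$.

Put $\chi(N)=\dim\operatorname{Ext}^2_H(M,N)-\dim\operatorname{Ext}^3_H(M,N)$. For an exact sequence $0\to N'\to N\to N''\to0$, let $\kappa_m$ be the dimension of the kernel of $\operatorname{Ext}^m(M,N')\to\operatorname{Ext}^m(M,N)$. The long exact sequence gives
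$$\chi(N')-\chi(N)+\chi(N'')=\kappa_2-\kappa_4,$$
which is zero by naturality. Thus $\chi$ is additive. By (H1), $0=\chi(E_i)=c_i\chi(S_i)$ for all $i$. Hence $\chi$ vanishes identically.

Now suppose $M$ is rigid. Surjectivity for $m=1$ gives $\operatorname{Ext}^3(M,M)=0$. Since $\chi(M)=0$, we get $\operatorname{Ext}^1(M',M)=\operatorname{Ext}^2(M,M)=0$. So (5) splits, and $M$ is a summand of the locally free module $\overline L$. The second assertion follows from (H2). ∎

## 4. Lattices with τ-locally free reduction

**Proposition 4.1.** *Every regular $A$-module $V$ has a lattice $L$ with $\overline L\in\mathcal R$.*

*Proof.* Choose $m$ as in Lemma 2.1(2) for $r=\underline{\dim}\,V$, and lift $T_m$ to a lattice $T$. Then $T$ and $KT$ are rigid, so $KT\cong\tau^{-m}A$ by (H2). This tilting module generates $V$, because $V$ is regular.

Let $L$ be any lattice in $V$, and let $L'\subseteq L$ be the sum of the images of all maps $T\to L$. Then $L'$ is again a lattice in $V$, and it is a quotient of some $T^s$. Hence $\overline{L'}\in\operatorname{Fac}T_m$, and so $\overline{L'}\in\mathcal T$.

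We claim that $\overline L\in\mathcal F$ implies $\overline{L'}\in\mathcal F$. Since $T$ is rigid of projective dimension at most $1$, we have $\operatorname{Ext}^1_\Lambda(T,L')=0$. Every map $T\to L/L'$ therefore lifts to $L$, and so is zero.

Let $N$ be the kernel of $t$ on $L/L'$. Then $\operatorname{Hom}_H(T_m,N)=0$. All preinjective modules lie in $\mathcal T\subseteq\operatorname{Fac}T_m$, so $N\in\mathcal F$. The snake lemma gives an exact sequence
$$0\to N\to\overline{L'}\to\overline L.$$
As $\mathcal F$ is closed under submodules and extensions, the claim follows.

Finally, $\Lambda^{\mathrm{op}}$ is the order attached to the opposite orientation. The duality $\operatorname{Hom}_{\mathcal O}(-,\mathcal O)$ commutes with reduction, and $(-)^*$ exchanges $\mathcal T$ and $\mathcal F$. Applying the construction to the dual of $V$ thus gives a lattice $L$ in $V$ with $\overline L\in\mathcal F$. For this $L$ we have $\overline{L'}\in\mathcal R$. ∎

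**Proposition 4.2.** *Let $V$ be an indecomposable regular $A$-module. Among its lattices with $\overline L\in\mathcal R$, choose one for which $\dim\operatorname{End}_H(\overline L)$ is minimal. Then $\overline L$ is indecomposable.*

*Proof.* Suppose $\overline L=M_1\oplus M_2$ with both summands nonzero. If $0\to M_1\to M\to M_2\to0$ does not split, then
$$\dim\operatorname{End}M\le\dim\operatorname{Hom}(M_1\oplus M_2,M)<\dim\operatorname{End}(M_1\oplus M_2),$$
because the identity of $M_2$ does not lift to $M$. Moreover $M\in\mathcal R$. By minimality, any extension of $M_2$ by $M_1$ that is the reduction of a lattice in $V$ must split. The same holds with $M_1$ and $M_2$ exchanged.

Lift bases of $M_1$ and $M_2$ to a basis of $L$, and write the action of $\Lambda$ in blocks:
$$\varrho=\begin{pmatrix}a&b\\ b'&d\end{pmatrix}.$$
Suppose $b\equiv b'\equiv0\pmod{t^m}$, as is the case for $m=1$. Conjugating by $\operatorname{diag}(t^{-m},1)$ gives
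$$\begin{pmatrix}a&t^{-m}b\\ t^mb'&d\end{pmatrix}.$$
This is the action on another lattice in $V$, whose reduction is an extension of $M_2$ by $M_1$. That extension splits. So there is a matrix $u$ over $\mathcal O$ with $t^{-m}b\equiv au-ud\pmod t$. Symmetrically, there is a matrix $v$ with $t^{-m}b'\equiv dv-va\pmod t$.

Put $g_m=1+t^m\left(\begin{smallmatrix}0&u\\ v&0\end{smallmatrix}\right)$. Then
$$g_m\varrho g_m^{-1}\equiv\varrho+t^m\begin{pmatrix}0&ud-au\\ va-dv&0\end{pmatrix}\pmod{t^{m+1}},$$
so its off-diagonal blocks vanish modulo $t^{m+1}$. Repeat this step for $m=1,2,\dots$. Since $\mathcal O$ is complete, the products $g_m\cdots g_1$ converge to an invertible matrix that makes $\varrho$ block diagonal. This contradicts the indecomposability of $V$. ∎

**Theorem 4.3.** *Every indecomposable $A$-module $V$ has a lattice whose reduction is indecomposable and τ-locally free.*

*Proof.* For regular $V$, combine Propositions 4.1 and 4.2 with Lemma 2.1. Otherwise, lift the preprojective or preinjective $H$-module of rank $\underline{\dim}\,V$ to a lattice $L$. Then $KL$ is rigid, so $KL\cong V$. ∎

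It remains to find an indecomposable $A$-module for each root. We obtain one from Hubery's theorem by Galois descent. For the Kac theory of ramified species themselves, see also [F2].

Let $\ell=\operatorname{lcm}(c_1,\dots,c_n)$. Let $\widetilde Q$ be the quiver with vertices $(i,s)$, where $s\in\mathbb Z/c_i$. For each non-loop arrow $a\colon i\to j$, it has an arrow $(i,s)\to(j,s')$ whenever $s\equiv s'\pmod{\gcd(c_i,c_j)}$. The shift $\sigma\colon s\mapsto s+1$ is an admissible automorphism of order $\ell$, and folding along it gives the matrix $DC$.

Hubery's theorem [Hu, Theorem 1] gives, for each $r\in\Delta^+$, a representation

$$Y=Y_0\oplus{}^\sigma Y_0\oplus\dots\oplus{}^{\sigma^{p-1}}Y_0\tag{6}$$

of $\widetilde Q$ over $\overline{\mathbb Q}$ with $\dim Y_{(i,s)}=r_i$. Here $Y_0$ is indecomposable, and $p\geq 1$ is minimal with ${}^{\sigma^p}Y_0\cong Y_0$.

**Proposition 4.4.** *For each $r\in\Delta^+$ one can choose $\mathcal O$ so that $A$ has an indecomposable module of dimension vector $r$. If $\operatorname{char}k=0$, one can take $\mathcal O=k[[t]]$.*

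*Proof.* Take $Y$ as in (6). Choose a linear bijection $\varphi$ of $Y$ with $\varphi(wy)=\sigma(w)\varphi(y)$ for all paths $w$. Then $\varphi^\ell\in\operatorname{Aut}Y$ has an $\ell$-th root in $\overline{\mathbb Q}[\varphi^\ell]$. This root commutes with $\varphi$. Dividing $\varphi$ by it, we may assume $\varphi^\ell=1$.

Let $F$ be a number field over which (6) and $\varphi$ are defined, and which contains a primitive $\ell$-th root of unity $\zeta$. Choose $\mathcal O$ with $F\subset K$. In characteristic zero, take $k[[t]]$. In positive characteristic, take the valuation ring of a finite extension, containing $F$, of the fraction field of the Witt vectors of $k$.

Let $K'=K(\pi)$ with $\pi^\ell=t$. Its Galois group over $K$ is generated by $\gamma\colon\pi\mapsto\zeta\pi$. Over $K'$, the loop $\varepsilon_i$ has the distinct eigenvalues $(\zeta^s\pi)^{\ell/c_i}$, with eigenprojections $e_{i,s}$. The second relation in (1) says precisely that $e_{j,s'}ae_{i,s}=0$ unless $s\equiv s'\pmod{\gcd(c_i,c_j)}$. Thus $K'\otimes_KA\cong K'\widetilde Q$, and $\gamma\otimes1$ corresponds to $\gamma\otimes\sigma$.

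By Galois descent, the fixed points of $\gamma\otimes\varphi$ on $K'\otimes_FY$ form an $A$-module $V$ with $K'\otimes_KV\cong K'\otimes_FY$. Its dimension vector is $r$.

Twisting by $\gamma\otimes\sigma$ cyclically permutes the $p$ pairwise non-isomorphic indecomposable summands of $K'\otimes_FY$. The scalar extension of any summand of $V$ is isomorphic to its own twist, so it contains all of these summands or none. Hence $V$ is indecomposable. ∎

**Proof of Theorem A.** Apply Theorem 4.3 to the module given by Proposition 4.4. ∎

**Corollary 4.5.** *Let $\operatorname{char}k=0$ and $\mathcal O=k[[t]]$. The rank vectors of the indecomposable τ-locally free modules of the form $\overline L$, with $KL$ indecomposable, are exactly the positive roots.*

*Proof.* It remains to show that the dimension vector of an indecomposable $A$-module $V$ is a root. The indecomposable summands of $\overline K\otimes V$ are Galois conjugate. By Kac's theorem, their dimension vectors form the $\sigma$-orbit of a root $y$ of $\widetilde Q$. So $\underline{\dim}\,V$ is a positive multiple of the orbit sum $\beta$, viewed in $\mathbb Z^n$.

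By [Hu, §2], $\beta$ is a root, and it is imaginary if $y$ is. Positive multiples of imaginary roots are roots, so we may assume that $y$ is real. Then there is a unique indecomposable of dimension vector $y$. Taking it as $Y_0$ in (6), the descent above gives an indecomposable $V'$ of dimension vector $\beta$. The modules $\overline K\otimes V$ and $\overline K\otimes V'$ have a common summand. Hence $V\cong V'$ by the Noether–Deuring theorem. ∎

## 5. Gluing exceptional modules

From now on $\mathcal O=k[[t]]$. We use [GLS4, Theorems 1.1 and 1.2] in the following form.

**(H4)** The rule $KL\leftrightarrow\overline L$, for rigid lattices $L$, gives a bijection between exceptional $A$-modules and exceptional $H$-modules. The rank vector $x$ of an exceptional $H$-module $X$ is a real root. The ring $R_X=\operatorname{End}_H(X)$ is isomorphic to $k[\epsilon]/(\epsilon^{q(x)})$, and $X$ is free over it.

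By (H2) and Lemma 2.1, regular exceptional $A$-modules correspond to exceptional modules in $\mathcal R$. On these modules the bijection commutes with $\tau^{\pm1}$. Indeed, $\tau^{\pm1}X$ is rigid by (2) and has rank $\Phi^{\pm1}x$.

Call two modules *orthogonal* if there is no nonzero map between them in either direction.

**Lemma 5.1.** *Let $U,U'$ be regular exceptional $A$-modules, and let $X,X'$ be the corresponding $H$-modules. If $\operatorname{Hom}_A(U,U')=0$, then $\operatorname{Hom}_H(X,X')=0$.*

*Proof.* Let $P$ be a lattice lifting $\tau^{-1}X'$. Then $KP\cong\tau^{-1}U'$, so $\operatorname{Ext}^1_A(KP,U)=0$.

Take any lattice $L$ in $U$. A set of generators of $\operatorname{Ext}^1_\Lambda(P,L)$ defines an extension $0\to L\to E\to P^s\to0$ with $\operatorname{Ext}^1_\Lambda(P,E)=0$. This extension splits over $K$. Let $L'$ be the image of $E$ under a retraction $KE\to U$. It is a lattice in $U$. Since $P$ has projective dimension at most $1$, we have $\operatorname{Ext}^1_\Lambda(P,L')=0$.

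By (4), $\operatorname{Ext}^1_H(\tau^{-1}X',\overline{L'})=0$. By semicontinuity and (H3), $\operatorname{Ext}^1_H(\tau^{-1}X',X)=0$. Now apply (2). ∎

**Lemma 5.2.** *Let $X$ be exceptional, and let $Z$ be locally free and orthogonal to $X$. Then $\operatorname{Ext}^1(Z,X)$ and $\operatorname{Ext}^1(X,Z)$ are free over $R_X$.*

*Proof.* Apply $\operatorname{Hom}(-,X)$ to a projective resolution of $Z$ of length one. By (H4), this presents $\operatorname{Ext}^1(Z,X)$ as the cokernel of an injection of free $R_X$-modules. The injection splits because $R_X$ is self-injective. For the other group, use an injective resolution of $Z$. ∎

**Lemma 5.3.** *Let $X\in\mathcal R$ be exceptional, and let $0\neq G\in\mathcal R$ satisfy $\operatorname{Hom}(X,G)=0$. Let $N\subseteq\operatorname{Ext}^1(G,X)$ be an $R_X$-submodule that is minimally generated by $g$ elements. Suppose that no idempotent of $\operatorname{End}G$ other than $0$ and $1$ preserves $N$. Then $\operatorname{rk}G+g\operatorname{rk}X\in\Theta(H)$.*

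*Proof.* Minimal generators of $N$ define a class $\xi\in\operatorname{Ext}^1(G,X^g)$, and hence an extension $0\to X^g\to M\to G\to0$ with $M\in\mathcal R$. We show that $M$ is indecomposable.

Let $e\in\operatorname{End}M$ be idempotent. As $\operatorname{Hom}(X,G)=0$, it induces idempotents $e'$ on $X^g$ and $e''$ on $G$, with $e'\xi=\xi e''$. Thus $e''$ preserves $N$. Replacing $e$ by $1-e$ if necessary, we may assume $e''=0$.

Then $e'\xi=0$. By minimality of the generators, all entries of $e'$ lie in the radical of $R_X$. So $e'=0$, and $e=e^2=0$. ∎

In the next two propositions, $X,Z\in\mathcal R$ are orthogonal exceptional modules of ranks $x,z$. We put $R=R_X$ and $c=q(x)$, and we **assume $c\ge2$**.

**Proposition 5.4.** *If $\langle x,z\rangle=0$ and $-\langle z,x\rangle>q(x)q(z)$, then $2s_x(z)\in\Theta(H)$.*

*Proof.* By Lemma 5.2, $P=\operatorname{Ext}^1(Z,X)$ is isomorphic to $R^a$, where $a=-\langle z,x\rangle/c>\dim R_Z$. The $R_Z$-module $(P/\epsilon P)^*$ has dimension $a$, so it is not cyclic. Choose elements $\phi_1,\phi_2$ of it that are linearly independent modulo its radical. Put
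$$N=\{(p_1,p_2):\phi_1(p_1)+\phi_2(p_2)=0\}\subset P^2=\operatorname{Ext}^1(Z^2,X).$$
This is a maximal $R$-submodule of $R^{2a}$, so $N\cong R^{2a-1}\oplus\epsilon R$. Since $c\ge2$, it needs $2a$ generators.

Suppose an idempotent $e=(e_{ij})\in M_2(R_Z)$ preserves $N$. Replacing $e$ by $1-e$ if necessary, we may assume that it kills the line $P^2/N$. Then $e_{i1}\phi_1+e_{i2}\phi_2=0$ for $i=1,2$. So all $e_{ij}$ lie in the radical, and $e=0$.

Lemma 5.3 now gives $2z+2ax=2s_x(z)\in\Theta(H)$. ∎

**Proposition 5.5.** *Suppose $q(z)=c$ and $\langle x,z\rangle=\langle z,x\rangle=-c$. Put $h=x+z$. Then $\Theta(H)$ contains $2s_x(z)$, or it contains $x+\frac jch$ for some integer $0<j<c$.*

*Proof.* By Lemma 5.2, both $\operatorname{Ext}^1(X,Z)$ and $\operatorname{Ext}^1(Z,X)$ are free of rank one over $R_X$ and over $R_Z$. Avoiding two hyperplanes, choose a class that generates $\operatorname{Ext}^1(X,Z)$ over both rings. Let
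$$0\to Z\to E\xrightarrow{\ \pi\ }X\to0$$
be the corresponding extension. The long exact sequences give
$$\operatorname{Hom}(X,E)=0,\qquad \operatorname{Hom}(E,Z)=\operatorname{Ext}^1(E,Z)=0,$$
$$\operatorname{Hom}(E,X)=R\pi,\qquad \operatorname{Ext}^1(E,X)\cong\operatorname{Ext}^1(Z,X)\cong R.$$
Hence $\pi_*$ gives isomorphisms $\operatorname{End}E\cong R$ and $\operatorname{Ext}^1(E,E)\cong\operatorname{Ext}^1(E,X)$. By the choice of the class, restriction $\operatorname{End}E\to R_Z$ is also an isomorphism. So $E$ is free over $\operatorname{End}E=k[\epsilon]/(\epsilon^c)$, by (H4).

Choose $\eta\in\operatorname{Ext}^1(E,E)$ such that $\pi_*\eta$ is $\epsilon$ times a generator. Since $c\ge2$, it defines a non-split extension
$$0\to E\xrightarrow{\ \iota\ }G\to E\to0.$$
We have $G\in\mathcal R$ and $\operatorname{Hom}(X,G)=0$. Applying $\operatorname{Hom}(-,X)$ gives $\operatorname{Ext}^1(G,X)\cong R\oplus R/\epsilon R$. If $G$ is indecomposable, then Lemma 5.3 with $N=\operatorname{Ext}^1(G,X)$ gives $2h+2x=2s_x(z)\in\Theta(H)$.

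Suppose instead that $G$ decomposes. Put $S=E/\epsilon E\cong\epsilon^{c-1}E$. The space $\operatorname{Hom}(S,E)$ is the annihilator of $\epsilon$ in $\operatorname{End}E$, so it is one-dimensional. In particular $\operatorname{End}S=k$. By [R1], the modules filtered by $S$ form an exact abelian subcategory whose only simple object is $S$. In this category, $E$ has length $c$ and simple socle, and $G$ has length $2c$.

Write $G$ as a direct sum of indecomposables. Some component $E\to G_1$ of $\iota$ is nonzero on the socle of $E$, and is therefore injective. It is not bijective, because $\iota$ does not split. So $G_1$ has length greater than $c$, and another summand $G_2$ has length $j$ with $0<j<c$. Its rank is $\frac jch$.

The composite $G_2\twoheadrightarrow S\twoheadrightarrow X/\epsilon X\hookrightarrow X$ is nonzero. As $\langle h,x\rangle=0$, it follows that $\operatorname{Ext}^1(G_2,X)\ne0$. Apply Lemma 5.3 to $G_2$ and a nonzero cyclic submodule $N$. This gives $x+\frac jch\in\Theta(H)$. ∎

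## 6. The cases in which the conjecture fails

Call a pair $(C,D)$ *listed* if it satisfies condition 3 of Theorem B. A subdiagram is always full and carries the restricted symmetrizer. In this section we show that conditions 1 and 2 fail for unlisted pairs. We first find the modules needed for Propositions 5.4 and 5.5 over hereditary algebras.

### 6.1. Affine type

In affine type, let $\delta$ be the minimal positive imaginary root. We recall the following facts from [DR].

- The dimension vectors of the indecomposable $A$-modules are the positive roots. The regular ones are those with $\langle\delta,-\rangle=0$.
- The regular modules form tubes, with no nonzero maps or extensions between different tubes. If $n\ge3$, some tube has rank at least $2$.
- The quasi-simple modules of a tube have linearly independent dimension vectors, whose sum is a multiple of $\delta$.
- In a tube of rank $p$, the indecomposables of quasi-length less than $p$ are exceptional. All real roots in the tube have the same value of $q$.

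**Lemma 6.1.** *If $(C,D)$ is affine and unlisted, then $A$ has a quasi-simple exceptional module $U$ with $q(\underline{\dim}\,U)\ge2$.*

*Proof.* We have $n\geq3$. If $D$ is not minimal, all real roots have $q\ge2$, so any tube of rank at least $2$ will do.

Otherwise $C$ is one of the seven types in the table below. Their diagrams are trees, so reflection functors allow us to choose the orientation. We take $1\to2\to\dots\to n$, except that for $\widetilde{BD}$ and $\widetilde{CD}$ the last arrow is $n-2\to n$. On each edge, $-c_ic_{ij}=\max(c_i,c_j)$. The table gives a real root $x$ with $\langle\delta,x\rangle=0$ and $q(x)\ge2$.

| Type | $(c_1,\dots,c_n)$ | $\delta$ | $x$ | $q(x)$ |
|---|---|---|---|---|
| $\widetilde B$ | $(1,2,\dots,2,1)$ | $(1,\dots,1)$ | $\alpha_2$ | 2 |
| $\widetilde{BC}$ | $(1,2,\dots,2,4)$ | $(2,\dots,2,1)$ | $\alpha_2$ | 2 |
| $\widetilde{BD}$ | $(1,2,\dots,2)$ | $(2,\dots,2,1,1)$ | $\alpha_2$ | 2 |
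| $\widetilde{CD}$ | $(2,1,\dots,1)$ | $(1,2,\dots,2,1,1)$ | $(1,2,\dots,2,0)$ | 2 |
| $\widetilde F_{41}$ | $(1,1,1,2,2)$ | $(1,2,3,2,1)$ | $(0,0,2,1,0)$ | 2 |
| $\widetilde F_{42}$ | $(2,2,2,1,1)$ | $(1,2,3,4,2)$ | $(0,1,1,2,0)$ | 2 |
| $\widetilde G_{21}$ | $(1,1,3)$ | $(1,2,1)$ | $(0,3,1)$ | 3 |

Take $U$ to be a quasi-simple module in the tube of $x$. ∎

### 6.2. Wild type with three simple modules

**Lemma 6.2.** *Let $B$ be a connected wild hereditary $K$-algebra with three simple modules. Let $b_1,b_2,b_3$ be the dimensions of their endomorphism rings, and assume $b_1b_2b_3\ge2$. Then $B$ has orthogonal regular exceptional modules $U,U'$ whose dimension vectors $x,z$ satisfy*
$$q(x)\ge2,\qquad\langle x,z\rangle=0,\qquad-\langle z,x\rangle>q(x)q(z).$$

*Proof.* In this proof, the forms and $\Phi$ refer to $B$.

*Choice of $U$.* By Ringel [R3], a connected wild hereditary algebra with at least three simple modules has a regular tilting module. The dimension vectors of its summands form a basis of $\mathbb Z^3$ in which the Euler form is triangular, after reordering. So the product of their values of $q$ is $b_1b_2b_3$. Let $U$ be a summand with $q(x)\ge2$.

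*Eigenvalues.* Let $C_B$ be the Cartan matrix of the valued graph of $B$, and let $m_{ij}$ be the product of its $(i,j)$ and $(j,i)$ entries. Then
$$\det C_B=8-2(m_{12}+m_{13}+m_{23})-2\sqrt{m_{12}m_{13}m_{23}}.$$
This is negative, since otherwise all principal minors would be nonnegative and $B$ would not be wild.

The map $\Phi$ preserves the Euler form and has determinant $-1$. So its eigenvalues have the form $-1,\rho,\rho^{-1}$. Since
$$2(2-\rho-\rho^{-1})=\det(1-\Phi)=\det C_B<0,$$
we may take $\rho$ real and greater than $1$.

Write $x=y^++y^-+y^0$ as a sum of eigenvectors for $\rho,\rho^{-1},-1$, and put $e=x+\Phi x$. All $\Phi^mx$ are nonzero nonnegative integer vectors. Hence $y^\pm\ge0$. Also $y^\pm\ne0$, because otherwise $\Phi^me$ would tend to $0$ as $m\to\pm\infty$.

Let $p_i$ be the dimension vector of the $i$-th indecomposable projective. The vectors $\Phi^{-m}p_i$, $m\ge0$, are nonnegative and unbounded. So $\rho^{-m}\Phi^{-m}p_i\to\lambda_iy^-$ with $\lambda_i>0$. Therefore
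$$\lambda_i\langle y^-,y^+\rangle=\langle p_i,y^+\rangle=b_iy_i^+\qquad(i=1,2,3).$$
It follows that $\langle y^-,y^+\rangle>0$ and that all coordinates of $y^+$ are positive. Dually, all coordinates of $y^-$ are positive. Since $q(y^\pm)=0$ and $(y^+,y^-)=(1-\rho)\langle y^-,y^+\rangle<0$, we conclude:

$$q(e)<0,\quad\text{and }\Phi^mx\text{ has full support for all but finitely many }m\in\mathbb Z.\tag{7}$$

*Choice of $U'$.* The perpendicular category
$$U^\perp=\{M:\operatorname{Hom}(U,M)=\operatorname{Ext}^1(U,M)=0\}$$
is equivalent to $\operatorname{mod}B'$ for a hereditary algebra $B'$ with two simple modules [GL]. It contains the middle term of the almost split sequence ending in $U$, whose class is $e$. So $B'$ is wild, and $e$ is a positive imaginary root of $B'$.

Let $\Phi'$ be the Coxeter transformation of $B'$. The vectors $\Phi'^{-m}e$ are pairwise distinct, positive, and lie in the cone $q<0$. So both of their coordinates in $K_0(B')$ tend to infinity.

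Let $U_0$ be an indecomposable injective $B'$-module. Put $U_m=\tau_{B'}^mU_0$, and let $z_m$ be its class. The modules $U_m$ are exceptional, and $q(z_m)$ is constant. Since $\langle z_m,\Phi x\rangle=-\langle x,z_m\rangle=0$, we have
$$\langle z_m,x\rangle=\langle z_m,e\rangle=-\langle\Phi'^{-m-1}e,z_0\rangle\longrightarrow-\infty.$$

A preinjective $B$-module $\tau^lI_i$ can lie in $U^\perp$ only if $(\Phi^{-l}x)_i=0$. A preprojective $B$-module $\tau^{-l}P_i$ can lie in $U^\perp$ only if $(\Phi^{l+1}x)_i=0$. By (7), $U'=U_m$ is therefore regular over $B$ for large $m$, and it satisfies the required inequality.

It remains to see that $\operatorname{Hom}(U',U)=0$. As $\operatorname{Ext}^1(U,U')=0$, a nonzero map $U'\to U$ would be injective or surjective [HR, Lemma 4.1]. Then $\operatorname{Ext}^1(U',U)$ would be a quotient of $\operatorname{Ext}^1(U,U)$ or of $\operatorname{Ext}^1(U',U')$, and hence zero. This contradicts $\langle z_m,x\rangle<0$. ∎

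### 6.3. Reduction to these two cases

We need two standard constructions.

First, suppose a subdiagram $J$ is a tree and $v\in J$. Then there is an exceptional $A$-module with support $J$ and $q=c_v$. To construct it, start with the simple module at $v$ and add one adjacent vertex $j$ at a time. The module built so far and the simple at $j$ are orthogonal, with extensions in exactly one direction. Their universal extension is exceptional, and its dimension vector is obtained by applying $s_{\alpha_j}$.

Second, let $U_1,U_2,U_3$ be exceptional $A$-modules with disjoint supports. Suppose that contracting the three supports gives an acyclic quiver. Then these modules are pairwise orthogonal and can be ordered to form an exceptional sequence. The modules filtered by them form an exact abelian, extension-closed subcategory, equivalent to $\operatorname{mod}B$ for a hereditary algebra $B$ [R1, HK]. Its simple objects are the $U_s$, and its Euler form is the restriction of $\langle-,-\rangle$. Two vertices of $B$ are adjacent exactly when the corresponding supports are. We call $B$ a *contraction* of $A$.

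**Lemma 6.3.** *If $(C,D)$ is unlisted, then at least one of the following holds.*

- *(i) There is an unlisted affine subdiagram.*
- *(ii) There is a connected contraction $B$, wild or of type $\widetilde A_2$, with $q(\underline{\dim}\,U_s)\ge2$ for some $s$.*

*Proof.* Since $D\neq\mathrm{Id}$, there is a vertex $v$ with $c_v\ge2$. We regard the diagram as a simple graph.

*Suppose the diagram has a cycle.* Take a shortest path from $v$ to a vertex $w$ that lies on a cycle, allowing $w=v$. Take a shortest cycle through $w$. The path and the cycle together form a subdiagram, which is a cycle with a possibly empty tail.

As $\Omega$ is acyclic, we can delete three edges of the cycle that do not all point the same way around it. Three trees remain. Choose exceptional modules supported on them, with $q=c_v$ for the tree containing $v$. The resulting contraction is an acyclic triangle, so it is wild or of type $\widetilde A_2$.

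*Suppose the diagram is a tree.* Let $J$ be a minimal connected subdiagram that is not Dynkin. Then $|J|\le3$ or $J$ is affine. Indeed, if $|J|\ge4$, minimality forces $c_{ij}c_{ji}\le2$ on each edge of $J$. By the classification of Dynkin and affine diagrams, such a non-Dynkin tree contains an affine subdiagram.

If $J$ is unlisted, then either (i) holds, or $J$ is wild with three vertices and (ii) holds with its simple modules.

So assume $J$ is listed. Then $J$ is a proper subdiagram. Either $|J|=2$, or $J$ is of untwisted affine type $\widetilde D$, $\widetilde E$, $\widetilde C$ or $\widetilde G_{22}$. If $|J|=2$, let $U_1,U_2$ be its simple modules. Otherwise, let $U_1$ be the simple module at the extending vertex, and let $U_2$ correspond to the highest root of the remaining Dynkin diagram.

In both cases, the supports of $U_1$ and $U_2$ partition $J$. The form $q$ is not positive definite on the span of their dimension vectors. One of them has $q=\max_{j\in J}c_j$.

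Choose a connected component $J'$ of the complement of $J$ such that $v\in J\cup J'$. Let $U_3$ be exceptional with support $J'$ and $q=\max_{j\in J'}c_j$. The resulting contraction is connected and has a proper subdiagram that is not Dynkin. It is therefore wild, and (ii) holds. ∎

**Proposition 6.4.** *If $(C,D)$ is unlisted, then conditions 1 and 2 of Theorem B both fail.*

*Proof.* Let $\operatorname{mod}B\subseteq\operatorname{mod}A$ be the subcategory given by Lemma 6.3. In case (i), it consists of the modules supported on the affine subdiagram.

An indecomposable regular $B$-module has nonzero maps from, and nonzero maps to, infinitely many indecomposables. It is therefore regular over $A$. By Lemma 5.1, orthogonal regular exceptional $B$-modules $U,U'$ thus give orthogonal exceptional modules $X,Z\in\mathcal R$. In each case below we have $q(x)\ge2$, so $X$ violates condition 2.

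If $B$ is wild, Lemma 6.2 and Proposition 5.4 give $2s_x(z)\in\Theta(H)$. This is twice a real root, so it is not a root.

Now let $B$ be affine. It has a quasi-simple exceptional module $U$ with $c=q(x)\ge2$. In case (i) this is Lemma 6.1, and in type $\widetilde A_2$ all real roots have the same value of $q$. Let $p$ be the rank of the tube of $U$. Let $U'$ be the module of quasi-length $p-1$ in this tube that does not have $U$ as a regular composition factor.

Then $U$ and $U'$ are orthogonal. The vector $h=x+z$ is the sum of the quasi-simple vectors of the tube, so it pairs to zero with $x$ and $z$ on both sides. Hence Proposition 5.5 applies. It gives either the non-root $2s_x(z)$, or a vector $w=x+\frac jch\in\Theta(H)$ with $0<j<c$.

In case (ii), the second alternative cannot occur. There $h=\sum_s\underline{\dim}\,U_s$ is a sum of real roots with disjoint supports, so it is indivisible in $\mathbb Z^n$.

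In case (i), suppose $w$ is a root. Then it is a root of the affine subdiagram, and $\langle h,w\rangle=0$. So it is the dimension vector of an indecomposable regular $B$-module. This module lies in the tube of $U$, because $\langle x,w\rangle=c\ne0$. Hence $w$ is an integral combination of the quasi-simple vectors of that tube. These vectors are linearly independent, and the coefficient of $x$ in $w$ is $1+j/c$. This is a contradiction. ∎

**Example.** Let $Q$ have arrows $1\to2\to3$ and $1\to3$, and let $H=kQ\otimes k[\epsilon]/(\epsilon^2)$. Taking $x=(0,1,0)$ and $z=(1,0,1)$ gives the non-root $(2,4,2)\in\Theta(H)$. So the conjecture already fails for a symmetric Cartan matrix.

## 7. The cases in which the conjecture holds

We now show that listed pairs satisfy conditions 1 and 2. By Theorem C, the modules in condition 2 are exceptional.

**Cases (a) and (c).** Case (a) is [GLS1, Theorem 1.3], and there are no regular exceptional modules. In case (c), $H$ is a path algebra. Condition 1 is Kac's theorem [K1], and condition 2 follows from (H4).

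In the remaining cases, Theorem A and Lemma 2.1 reduce condition 1 to one statement: the rank $r$ of every indecomposable $M\in\mathcal R$ is a root.

**Case (b), with $C$ not Dynkin.** Number the vertices so that $\Phi=s_1s_2$, where $s_i=s_{\alpha_i}$. Then $W=\{\Phi^m,\,s_2\Phi^m: m\in\mathbb Z\}$. By (H2), $\Phi^mr\ge0$ for all $m$.

For any $y$, the vector $s_2y$ has the first coordinate of $y$ and the second coordinate of $\Phi y$. So the whole orbit $Wr$ is nonnegative. An element $r'$ of minimal height in this orbit satisfies $(r',\alpha_i)\le0$ for $i=1,2$, and its support is connected. Hence $r$ is an imaginary root [K2, Theorem 5.4]. In particular, there are no regular exceptional modules.

**Cases (d) and (e).** Here $A$ has exactly one tube of rank greater than one. It has rank $n-1$, and its quasi-simple vectors $x_a$, $a\in\mathbb Z/(n-1)$, satisfy $q(x_a)=1$ [DR]. For the linear orientation, these vectors are:

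- $\alpha_2,\dots,\alpha_{n-1}$ and $(1,\dots,1)$ in case (d);
- $(0,1,1)$ and $(1,1,2)$ in case (e).

Condition 2 now follows from (H4). The $x_a$ form a basis of the hyperplane $\langle\delta,-\rangle=0$. Let $X_a\in\mathcal R$ be the corresponding exceptional modules, numbered so that $\tau X_a=X_{a+1}$. By (H4) and Lemma 5.1, they are pairwise orthogonal and have endomorphism ring $k$.

We use stability with respect to the defect, as in [Pf]. Put $\partial(N)=\langle\delta,\operatorname{rk}N\rangle$. Let $\mathcal S$ be the category of all $H$-modules $N$ such that $\partial(N)=0$ and $\partial(N')\le0$ for all submodules $N'$. It is an exact abelian, extension-closed subcategory of $\operatorname{mod}H$.

*We have $\mathcal R\subseteq\mathcal S$.* The vectors $\frac1m\operatorname{rk}\tau^mH^*$ and $\frac1m\operatorname{rk}T_m$ tend to positive multiples of $\delta$. If $N'\subseteq N\in\mathcal R$, then $\operatorname{Hom}(\tau^mH^*,N')=0$ for all $m\geq0$, and (H1) gives $\partial(N')\le0$. Likewise, $\operatorname{Hom}(N,T_m)=0$ gives $\partial(N)=-\langle\operatorname{rk}N,\delta\rangle\ge0$.

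*Each $X_a$ is simple in $\mathcal S$.* Let $S$ be a simple quotient of $X_a$ in $\mathcal S$. Since $\sum_bx_b$ is a multiple of $\delta$, (H1) and (2) give
$$0=\sum_b\langle x_b,\operatorname{rk}S\rangle=\sum_b\dim\operatorname{Hom}(X_b,S)-\sum_b\dim\operatorname{Hom}(S,X_{b+1}).$$
So there is a nonzero map $S\to X_b$ for some $b$. The composite $X_a\twoheadrightarrow S\to X_b$ is nonzero, and hence an isomorphism. Thus $X_a=S$.

*Conclusion.* For any simple object $S$ of $\mathcal S$, formula (2) gives
$$\operatorname{Ext}^1(X_a,S)\cong\operatorname{Hom}(S,X_{a+1})^*,\qquad\operatorname{Ext}^1(S,X_a)\cong\operatorname{Hom}(X_{a-1},S)^*.$$
So the $X_a$ are the simple objects of a block of $\mathcal S$, and the Ext-quiver of this block is an oriented cycle with single arrows. By Gabriel's criterion [Ga], its indecomposable objects are uniserial.

If $M$ lies in this block, then $r=x_a+x_{a+1}+\dots+x_{a+l}$ for some $a$ and $l$. This is the dimension vector of an indecomposable $A$-module in the tube, so it is a root.

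If $M$ lies in another block, then $\langle x_a,r\rangle=0$ for all $a$. Since $\partial(M)=0$, the vector $r$ is a linear combination of the $x_a$. Hence $q(r)=0$. So $r$ is a positive multiple of $\delta$, and is again a root.

Together with Proposition 6.4, this proves Theorem B. ∎
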